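\documentclass[11pt,a4paper]{article}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}
\newcommand{\E}{\mathrm{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ind}{\perp\!\!\!\!\perp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Reg}{Reg}

\title{\textbf{Exactly Fair and Interpretable Policy Learning\\ at the Minimax Rate}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Policy trees can be made independent of sensitive attributes by a quantile adjustment when they use one feature, but this guarantee is lost with several features. This paper proposes a learner that gives exact independence for any number of features, treatments and groups, at every sample size and for every distribution. It returns ordinary group-specific trees of the prescribed depth in the original features. The thresholds are order statistics, chosen so that the treatment shares of each group follow a known Dirichlet law. With $N$ observations, $K$ groups, $G\ge2$ features, depth $L$ and $M+1\le 2^L$ treatments, the regret against the best fair trees is at most of order $\sqrt{KM2^L\log G/N}$. A matching asymptotic lower bound holds for all exactly fair learners that meet a weak stability condition. Fairness therefore has a statistical cost: regret grows like $\sqrt M$, against at most $\sqrt{\log M}$ without the constraint. This cost disappears if leaves may hold lotteries.
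\end{abstract}

{\small\textbf{JEL classification:} C14, C21, C44\\
\textbf{Keywords:} Action fairness, minimax regret, policy trees, statistically equivalent blocks}

\section{Introduction}

Public agencies increasingly consider estimated rules for deciding who is offered which program. Such rules are expected to be readable by the caseworkers who apply them, and to give protected groups the same access to each program. Shallow policy trees meet the first demand. The second is formalized by \emph{action fairness}, the independence of the assigned treatment and the sensitive attributes.

\citet{BLMM} combine the two. They replace each feature by its within-group quantile, fit a tree, and translate the thresholds back for each group. For one feature with known distribution, their Lemmas 1--4 show that the result is action fair and interpretable. With several features, each adjusted feature is independent of the sensitive attributes, but the assignment need not be. They leave joint independence with interpretability as an open problem, and they give no guarantee for the policy value.

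Two examples with two equally large groups show what can go wrong. First, let age and earnings be uniform on $[0,1]$ in both groups. Suppose they always lie on the same side of $1/2$ in one group and on opposite sides in the other. The adjustment changes nothing, and a tree of depth two separates the groups perfectly. Second, let a uniform age be the only feature. Suppose a course is the right choice for the younger half of one group and the older half of the other. Any common rule in the adjusted feature is right for half of the population, while a fair pair of one-split trees is right for everyone.

This paper resolves both problems. Let $m=\min\{M+1,2^L\}$ be the largest number of treatments that a tree of depth $L$ can use, and put
\begin{equation}\label{eq:rate}
r_N=\sqrt{\frac{m\,\{K2^L\log(2G)+\log(M+1)\}}{N}} .
\end{equation}
The proposed learner assigns a new unit a treatment that is exactly independent of its group, with probabilities taken over the unit and the training data (Theorem~\ref{thm:fair}). For the realized trees, each group's share of each treatment deviates from a common target by the order of the inverse root of the group's sample size, whatever the depth and the number of features. Regret against the best of \emph{all} action fair group-specific trees of depth $L$ is at most a universal constant times $r_N$ (Theorem~\ref{thm:upper}).

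One might hope that fairness can be had at the regret rate of unconstrained learning, which is logarithmic in the number of treatments. This is false. For $G\ge2$, no exactly fair and stable learner of trees improves on $r_N$ by more than a universal constant in large samples (Theorem~\ref{thm:lower}). The reason is that correcting the shares of a tree can force many thresholds to move together.

Section~\ref{sec:lit} discusses earlier work and Section~\ref{sec:frame} sets up the problem. Section~\ref{sec:method} presents the learner and its guarantees. Section~\ref{sec:cost} shows that they cannot be improved, and Section~\ref{sec:concl} concludes. Two standard tools are derived in the Appendix.

\section{Related Literature}\label{sec:lit}

\subsection{Policy Learning}

Regret analysis of treatment rules goes back to \citet{Manski}. \citet{KT} and \citet{AW} establish optimal rates for empirical welfare maximization, and \citet{ZAW} cover multiple treatments and trees. Constraints that must be estimated are harder. For an estimated budget constraint, \citet{Sun} shows that uniform feasibility and uniform optimality can be incompatible.

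\subsection{Algorithmic Fairness}

The quantile adjustment comes from \citet{Feldman} and \citet{JL}. For binary classification, \citet{Li} and \citet{HZ} keep the disparity below a positive tolerance with high probability. \citet{HZ} and \citet{Zeng} also derive minimax rates for that setting. \citet{Xian} and \citet{Denis} post-process multi-class scores, with finite-sample bounds on the remaining disparity. None of these methods is designed to return a tree.

The closest fairness guarantee is due to \citet{CS}. They use randomized ranks to obtain exact parity for a real-valued prediction, on average over the sample. Theorem~\ref{thm:fair} gives a guarantee of the same kind for a multivariate tree with many treatments. Its probabilistic core is classical: it is the theory of statistically equivalent blocks of \citet{Tukey}, in the sequential form of \citet{Fraser}. The new elements are the choice of the blocks, the control of their policy value, and the lower bound.

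\subsection{Policy Learning and Fairness}

\citet{Frauen} define action fairness and pursue it by representation learning. \citet{VB} and \citet{Bian} study Pareto trade-offs involving fairness and welfare, with regret bounds. \citet{Jo} and \citet{vdL} compute optimal trees under parity constraints imposed on the training sample. \citet{QV} observe that parity at every node implies parity of the tree, and they fit a relaxation of this condition. The present paper requires parity only for treatments, so the trees of different groups may differ in their features, leaf sizes and labels.

\section{Conceptual Framework}\label{sec:frame}

\subsection{Notation}

The data are $N$ i.i.d.\ copies of $(S,A,\Gamma)$ with law $P$. The sensitive group $S\in\{1,\dots,K\}$, $K\ge2$, has probabilities $p_s>0$. The decision-relevant features are $A\in\mathbb R^G$. The treatments are $\D=\{0,\dots,M\}$ with $M\ge1$, and $\Gamma_d\in[0,1]$ is the score of treatment $d$. Any bounded scores can be rescaled to this range. Nothing else is assumed about $P$.

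For a nonnegative vector $u$, $|u|$ is the sum of its entries and $\supp u$ is the set of its positive coordinates. Further, $\TV(u,u')=\|u-u'\|_1/2$, and $\lesssim$ denotes an inequality up to a universal constant.

\subsection{Policy Trees}

To break ties, each unit receives an independent vector $U$, uniform on $[0,1]^G$, and $\bar A_j=(A_j,U_j)$ is ordered lexicographically. A split sends a unit left if $\bar A_j\le\tau$, where $\tau=\pm\infty$ is allowed. This is the probabilistic split of \citet{BLMM}: only units whose feature equals the threshold are randomized. Each leaf is labeled with one treatment. The set of units that reach a node is its \emph{cell}. Let $\T_h$ be the set of trees of depth at most $h$, and let $m_h=\min\{M+1,2^h\}$, so that $m=m_L$.

Let $P_s$ be the law of $(A,U,\Gamma)$ in group $s$. For a measure $\mu$, a tree $T$ and a cell $C$, write $\mu[\Gamma_T;C]=\int_C\Gamma_{T(A,U)}\,d\mu$, omitting $C$ if it is the whole space. The \emph{label masses} of $T$ on $C$ are $(\mu(C\cap\{T=d\}))_{d\in\D}$.

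Throughout, $\mu$ is either zero or a probability measure under which $U$ is uniform and independent of $(A,\Gamma)$. The distribution function of $\bar A_j$ then maps $\bar A_j$ to a uniform variable. Thresholds can thus be indexed by $[0,1]$ so that changing an index by $\eta$ reroutes a mass of at most $\eta$. It follows that any prescribed mass can be cut off from a cell, and that $\T_h$ is compact for the distance $\mu(T\ne T')$. All maxima below are therefore attained. Maximizers are understood to be selected measurably.

\subsection{Definition of Fairness}

A policy $\pi=(T_1,\dots,T_K)\in\T_L^K$, $L\ge1$, applies tree $T_s$ to group $s$. Its value, shares and disparity are
\[
V(\pi)=\sum_s p_sP_s[\Gamma_{T_s}],\qquad Q_s(d)=P_s(T_s=d),\qquad \Delta=\max_{s,s'}\TV(Q_s,Q_{s'}).
\]
The policy is action fair if $\Delta=0$. Let $V^*$ be the largest value of an action fair policy in $\T_L^K$. A \emph{learner} maps the data and independent randomness to a policy $\hat\pi$. Its regret is $\Reg_P=V^*-\E V(\hat\pi)$.

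\begin{definition}[Exact fairness and stability]
A learner is \emph{exactly fair} if, for every $P$ and $N$, the treatment it assigns to a new unit is independent of that unit's group. Equivalently, $\E Q_s$ does not depend on $s$. It is \emph{stable} if $\E\Delta^2=o(N^{-1/2})$ uniformly over all $P$ with $\min_sp_s\ge1/(2K)$.
\end{definition}

Stability excludes learners that are fair on average only because they occasionally return very unfair trees. Requiring $\Delta=0$ for every sample is impossible for any useful learner (Proposition~\ref{prop:disp}).

\section{Quota Calibration for Policy Learning with Sensitive Attributes}\label{sec:method}

\subsection{The Policy Learning Pipeline}

The learner gives each group a quota for each treatment and passes the quotas down the tree. One half of the data decides which feature to split and how to divide the quotas. The other half sets the thresholds.

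Consider a cell $C$, a remaining depth $h$, and a nonzero quota $u\in\mathbb R_+^\D$ with at most $2^h$ positive entries. Define
\begin{equation}\label{eq:plan}
W_h^\mu(C,u)=\max\bigl\{\mu[\Gamma_T;C]:\ T\in\T_h\text{ has label masses }\mu(C)\,u/|u|\text{ on }C\bigr\}.
\end{equation}
The constraint can be met by cutting $C$ into intervals of one feature. Write $W^\mu_h(u)$ if $C$ is the whole space, and set $W^\mu_h(\emptyset,0)=0$.

For $h\ge1$, the \emph{plan} for $(\mu,C,u,h)$ is a pair $(j,y)$. If $\mu(C)>0$, take a maximizer $T$ in \eqref{eq:plan}, adding a trivial split if it is a single leaf. Let $j$ be the feature of its first split and $C^-\subseteq C$ the part sent left. Put
\[
y_d=|u|\,\mu(C^-\cap\{T=d\})/\mu(C).
\]
If $\mu(C)=0$, let $j=1$ and let $y$ keep the first $2^{h-1}$ positive entries of $u$, or all of them if there are fewer. In both cases $0\le y\le u$, and each of $y$ and $u-y$ has at most $m_{h-1}$ positive entries.

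Split the data into a \emph{planning sample} of size $\lceil N/2\rceil$ and a \emph{calibration sample}. Let $n'_s$ and $n_s$ be the numbers of their units in group $s$, and let $\hat p_s$ be the group frequencies in the planning sample. Let $\hat P_s$ be the product of the uniform law of $U$ and the empirical law of $(A,\Gamma)$ among planning units in group $s$, with $\hat P_s=0$ if $n_s'=0$. Write $\hat W_s=W_L^{\hat P_s}$.

\begin{algo}[Quota calibration]\label{alg}\normalfont\mbox{}
\begin{enumerate}
\item \emph{Target shares.} Choose $\hat q$ to maximize $\sum_s\hat p_s\hat W_s(q)$ over probability vectors $q$ with at most $2^L$ positive entries.
\item \emph{Root quotas.} For each group $s$, round $(n_s+1)\hat q$ down. Allocate the missing units by independent draws with probabilities proportional to the fractional parts. This gives an integer vector $k_s$ with $|k_s|=n_s+1$ and mean $(n_s+1)\hat q$. Place the $n_s$ calibration units at the root.
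\item \emph{Splits.} A node with cell $C$, quota $k\neq0$ and remaining depth $h\ge1$ holds $|k|-1$ calibration units. Compute the plan $(j,y)$ for $(\hat P_s,C,k,h)$. Give the quotas $k^-=\lfloor y\rfloor$ and $k^+=k-k^-$ to the left and right child. If both are nonzero, split at the $|k^-|$-th smallest value of $\bar A_j$ among the units held, discard that unit, and pass the others on. If one is zero, use an infinite threshold that leaves this child empty.
\item \emph{Leaves.} At depth $L$ a nonzero quota has one positive entry, which determines the label.
\end{enumerate}
\end{algo}

Since $k$ is integer, $\supp k^-\subseteq\supp y$ and $\supp k^+=\supp(k-y)$. The recursion is therefore well defined. Its output is a policy $(\hat T_1,\dots,\hat T_K)\in\T_L^K$ in the original features.

\subsection{Attaining Exact Action Fairness}

\begin{theorem}[Fairness]\label{thm:fair}
For every $P$ and $N$, conditionally on the planning sample, the group sizes and the root quotas,
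\[
Q_s\sim\operatorname{Dirichlet}(k_s),
\]
where zero parameters give zero coordinates. Conditionally on the planning sample and the group sizes alone, $\E Q_s=\hat q$, and for all $\mathcal E\subseteq\D$ and $t>0$,
\[
\Pr\bigl(|Q_s(\mathcal E)-\hat q(\mathcal E)|>t\bigr)\le2e^{-(n_s+1)t^2}.
\]
In particular, Algorithm~\ref{alg} is exactly fair and stable.
\end{theorem}

\begin{proof}
The following claim is proved by induction on the remaining depth. If a node has quota $k\ne0$ and holds $|k|-1$ i.i.d.\ units from $P_s(\cdot\mid C)$, then the treatment shares of its subtree under $P_s(\cdot\mid C)$ are $\operatorname{Dirichlet}(k)$. This is clear at a leaf. It follows directly from the induction hypothesis if one child has quota zero.

Otherwise, note that $j$, $k^-$ and $k^+$ do not depend on the units held. As $\bar A_j$ has no atoms, the fraction $\beta$ of the cell sent left is $\operatorname{Beta}(|k^-|,|k^+|)$. Given the threshold, the $|k^-|-1$ units on the left and the $|k^+|-1$ units on the right are independent i.i.d.\ samples from the two child cells. By induction, the children's shares $Q^-$ and $Q^+$ are then independent with laws $\operatorname{Dirichlet}(k^-)$ and $\operatorname{Dirichlet}(k^+)$. These laws do not involve the threshold, so $\beta$, $Q^-$ and $Q^+$ are independent. Representing Dirichlet vectors as normalized independent gamma variables shows that $\beta Q^-+(1-\beta)Q^+\sim\operatorname{Dirichlet}(k^-+k^+)$. This proves the claim, and hence $\E Q_s=\E k_s/(n_s+1)=\hat q$.

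A $\operatorname{Beta}(a,b)$ variable is sub-Gaussian with variance proxy at most $1/\{4(a+b+1)\}$ \citep{MA}. This applies to $Q_s(\mathcal E)$ given $k_s$. Step 2 makes at most $n_s+1$ draws, so $k_s(\mathcal E)/(n_s+1)$ has variance proxy at most $1/\{4(n_s+1)\}$ by Hoeffding's lemma. The two proxies sum to at most $1/\{2(n_s+1)\}$, which gives the tail bound. Finally, binomial group sizes satisfy
\begin{equation}\label{eq:binom}
\E\frac1{n_s+1}\le\frac2{Np_s},\qquad \E\frac1{n'_s+1}\le\frac2{Np_s}.
\end{equation}
Hence $\E\Delta^2=O(1/N)$ uniformly over $\min_sp_s\ge1/(2K)$.
\end{proof}

\subsection{Preserving the Policy Value}

Moving a threshold changes the population in every node below it, so errors could double from one level to the next. The first lemma shows that label masses can be corrected at a cost that depends only on the number of labels.

\begin{lemma}[Repair]\label{lem:repair}
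Let $T\in\T_h$ have $\ell+1$ distinct labels and label masses $a$ on a cell $C$. Let $b\ge0$ be supported on these labels, with $|b|=|a|$. Then some $T'\in\T_h$ has label masses $b$ on $C$ and satisfies $\mu(C\cap\{T\ne T'\})\le \ell\,\TV(a,b)$.
\end{lemma}

\begin{proof}
All masses refer to $C$, and $\mu(C)>0$ may be assumed. Put $\delta=\TV(a,b)$.

\emph{Small corrections.} Suppose first that every leaf has mass at least $w>0$ and that $\ell\delta\le w$. Let $\mathcal P_0$ be the partition of the labels into singletons. For $i=1,\dots,\ell$, choose a deepest node $v_i$ whose subtree has labels in more than one class of $\mathcal P_{i-1}$. The labels of its left subtree lie in one class $B_i^-$, and those of its right subtree in another class $B_i^+$. Merge these two classes to obtain $\mathcal P_i$.

Now treat $v_\ell,\dots,v_1$ in this order. Let $e$ be the current label masses minus $b$. The following invariant holds before $v_i$ is treated: on each class of $\mathcal P_i$, the entries of $e$ sum to zero and their positive parts sum to at most $\delta$. It is true for $i=\ell$.

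Let $x$ be the sum of $e$ over $B_i^-$. By symmetry assume $x\ge0$; then $x\le\delta$. Move the threshold of $v_i$ so that mass $x$ passes from left to right. This is possible because each earlier move has reduced the mass of any node by at most $\delta$. The rerouted units exchange a label in $B_i^-$ for a label in $B_i^+$, so $e$ now sums to zero on both classes. Entries of $e$ have only decreased on $B_i^-$, so their positive parts there sum to at most $\delta$. Entries have only increased on $B_i^+$, so their negative parts there sum to at most $\delta$, and hence so do their positive parts. The invariant thus holds for $\mathcal P_{i-1}$. At the end $e=0$, and a mass of at most $\ell\delta$ has been rerouted.

\emph{General corrections.} Suppose next that every label of $T$ has positive mass. Consider the $t\in[0,1]$ for which some tree in $\T_h$ has label masses $(1-t)a+tb$ and differs from $T$ on a mass of at most $\ell\delta t$. By compactness there is a largest such $t$. If $t<1$, the corresponding tree gives positive mass to exactly the $\ell+1$ labels of $T$. Remove its subtrees of mass zero and apply the first part with a small step toward $b$. This increases $t$, a contradiction.

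Finally, if some labels have mass zero, perturb the thresholds from the top down so that all leaves have positive mass. This can be done by rerouting an arbitrarily small mass. Apply the previous case and pass to the limit by compactness.
\end{proof}

The second lemma shows that errors only add up when a new plan is made at each node.

\begin{lemma}[Replanning]\label{lem:roll}
Let a tree $T$ of depth $L$ be grown from the top, with cell $C_v$ and quota $u_v$ at node $v$ and root quota $q$. Suppose that each node with $u_v\neq0$ and remaining depth $h\ge1$ uses the plan $(j,y)$ for $(\mu,C_v,u_v,h)$ as follows. It splits feature $j$ at an arbitrary threshold and divides $u_v=u^-+u^+$ into nonnegative parts with
\[
\supp u^-\subseteq\supp y,\qquad\supp u^+\subseteq\supp(u_v-y),\qquad\|u^--y\|_1\le\eta m_h .
\]
Suppose that cells with quota zero are empty and that all other leaves are labeled by their quotas. Put $e_v=\bigl|\mu(C_v)-|u_v|\bigr|$, and let $\bar e_i$ be the sum of $e_v$ over the nodes at depth $i$. Then
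\[
\mu[\Gamma_T]\ge W_L^\mu(q)-3\sum_{i=0}^Lm_{L-i}\,\bar e_i-8m2^L\eta .
\]
\end{lemma}

\begin{proof}
Let $W_v$ be the value \eqref{eq:plan} at node $v$. It suffices to show, for a node with remaining depth $h$ and children $v^-,v^+$, that
\begin{equation}\label{eq:step}
W_{v^-}+W_{v^+}\ge W_v-m_{h-1}\,(e_{v^-}+e_{v^+}+2e_v+2\eta m_h).
\end{equation}
Indeed, the values at the leaves sum to $\mu[\Gamma_T]$. Summing \eqref{eq:step} over the inner nodes gives the claim, by the first of the geometric-series bounds
\begin{equation}\label{eq:geom}
\sum_{i=0}^L2^im_{L-i}^2\le4m2^L,\qquad\sum_{i=0}^L2^{i/2}m_{L-i}\le7\sqrt{m2^L}.
\end{equation}

Inequality \eqref{eq:step} is trivial if $\mu(C_v)=0$. Otherwise, let $T^-$ be the left subtree of the maximizer behind the plan. Its label masses on the planned cell $C^-$ are $b^-=y\,\mu(C_v)/|u_v|$. Therefore
\[
\|b^--u^-\|_1\le\epsilon:=e_v+\eta m_h .
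\]
The cells $C^-$ and $C_{v^-}$ are nested, so they differ by a mass of $\bigl|\,|b^-|-\mu(C_{v^-})\bigr|\le\epsilon+e_{v^-}$.

Suppose $u^-\ne0$. The label masses required in \eqref{eq:plan} at $v^-$ are at $\ell_1$-distance $e_{v^-}$ from $u^-$. They are thus within $2(\epsilon+e_{v^-})$ of the label masses of $T^-$ on $C_{v^-}$. They are also supported on the labels of $T^-$, of which there are at most $m_{h-1}$. Changing the cell loses a value of at most $\epsilon+e_{v^-}$, and Lemma~\ref{lem:repair} loses at most $(m_{h-1}-1)(\epsilon+e_{v^-})$ more. Hence
\[
W_{v^-}\ge\mu[\Gamma_{T^-};C^-]-m_{h-1}(\epsilon+e_{v^-}).
\]
This also holds if $u^-=0$, because then $\mu(C^-)\le\epsilon$. Adding the same inequality for the right child gives \eqref{eq:step}.
\end{proof}

The last ingredient is a uniform law of large numbers, proved in the Appendix.

\begin{lemma}[Sampling error]\label{lem:vc}
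Let $P_n$ be the empirical law of $n\ge1$ draws from $P_s$, or its version with $U$ integrated out. For trees in $\T_h$ with labels in a fixed set $\mathcal E$,
\[
\E\sup_T\bigl|P_n[\Gamma_T]-P_s[\Gamma_T]\bigr|\lesssim\sqrt{2^h\log(2G|\mathcal E|)/n}.
\]
Moreover, $\delta_h=\sup_{T\in\T_h}\sum_{\text{leaf cells }C}|P_n(C)-P_s(C)|$ satisfies $\E\delta_h\lesssim\sqrt{2^h\log(2G)/n}$.
\end{lemma}

\begin{theorem}[Regret]\label{thm:upper}
For all $N,K,G,L,M$ and every $P$, Algorithm~\ref{alg} satisfies $\Reg_P\lesssim r_N$.
\end{theorem}

\begin{proof}
Let $(T_s^*)_s$ be an optimal fair policy, with common shares $q^*$. Condition on the group sizes and put
\[
\kappa=m2^L\log(2G),\qquad\rho_s=\sqrt{\kappa/(n'_s+1)}+\sqrt{\kappa/(n_s+1)} .
\]
Call group $s$ large if $\rho_s<1$, which implies $n_s,n_s'\ge1$. For a large group, let $F_s(\mathcal E)$ be the first supremum in Lemma~\ref{lem:vc} for $\hat P_s$ and $h=L$. Set $F_s=0$ for the other groups. The main step is to show that
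\begin{align}
\hat W_s(q^*)&\ge P_s[\Gamma_{T_s^*}]-F_s(\supp q^*)-R_s,\label{eq:a}\\
P_s[\Gamma_{\hat T_s}]&\ge\hat W_s(\hat q)-F_s(\supp\hat q)-R_s',\label{eq:b}
\end{align}
with nonnegative remainders satisfying $\E(R_s+R_s')\lesssim\rho_s$. If $s$ is not large, take $R_s=R_s'=1$. For a large group, let $\delta'_i$ and $\delta_i$ be the quantities of Lemma~\ref{lem:vc} for the planning and the calibration sample.

For \eqref{eq:a}, grow an auxiliary tree $T$ as in Lemma~\ref{lem:roll} with $\mu=P_s$, root quota $q^*$ and $u^-=y$. Choose the thresholds so that $\hat P_s(C_v)=|u_v|$ at every node. Then $\eta=0$ and $\bar e_i\le\delta_i'$. The tree has label masses $q^*$ under $\hat P_s$, so
\[
\hat W_s(q^*)\ge\hat P_s[\Gamma_T]\ge W_L^{P_s}(q^*)-3\sum_im_{L-i}\delta_i'-F_s(\supp q^*).
\]
Now use $W_L^{P_s}(q^*)\ge P_s[\Gamma_{T^*_s}]$, Lemma~\ref{lem:vc} and \eqref{eq:geom}.

For \eqref{eq:b}, write $n=n_s$. Step 2 gives $\TV(k_s/(n+1),\hat q)\le m/(n+1)$ and $\supp k_s\subseteq\supp\hat q$. By Lemma~\ref{lem:repair}, $\hat W_s(k_s)\ge\hat W_s(\hat q)-m^2/(n+1)$. Lemma~\ref{lem:roll} applies to $\hat T_s$ with $\mu=\hat P_s$, $\eta=1/(n+1)$ and all quotas divided by $n+1$. A node with quota $k\ne0$ holds $|k|-1$ calibration units, and fewer than $2^i$ units are discarded above depth $i$. Hence
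\[
\bar e_i\le\delta_i'+\delta_i+2^{i+1}/(n+1).
\]
Since $\rho_s<1$, all terms with denominator $n+1$ together contribute $\lesssim m2^L/(n+1)\lesssim\rho_s$. Lemma~\ref{lem:vc} and \eqref{eq:geom} bound the rest. Passing from $\hat P_s$ to $P_s$ costs at most $F_s(\supp\hat q)$, which proves \eqref{eq:b}.

By Step 1, $\sum_sp_s\{\hat W_s(q^*)-\hat W_s(\hat q)\}\le\sum_s|\hat p_s-p_s|$. Together with \eqref{eq:a} and \eqref{eq:b}, this yields
\[
V^*-V(\hat\pi)\le\sum_s|\hat p_s-p_s|+\sum_sp_s(R_s+R_s')+2\max_{|\mathcal E|\le m}\sum_sp_sF_s(\mathcal E).
\]
For fixed $\mathcal E$, the last sum has mean $\lesssim\sum_sp_s\rho_s$ by Lemma~\ref{lem:vc}. Replacing one planning unit of group $s$ changes it by at most $p_s/n'_s$. There are at most $(M+1)^m$ sets $\mathcal E$. By the bounded differences inequality, taking the maximum therefore adds at most
\[
\Bigl(m\log(M+1)\sum_{s\text{ large}}p_s^2/n_s'\Bigr)^{1/2}
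\]
to the mean. It remains to average over the group sizes. By \eqref{eq:binom} and Jensen's inequality, the last display has mean $\lesssim\sqrt{m\log(M+1)/N}$. Likewise $\sum_sp_s\E\rho_s\lesssim\sum_s\sqrt{p_s\kappa/N}\le\sqrt{K\kappa/N}$ and $\E\sum_s|\hat p_s-p_s|\le\sqrt{2K/N}$.
\end{proof}

The bound does not depend on the size of the smallest group. The proof shows that it also holds for the expected positive part of $V^*-V(\hat\pi)$.

\subsection{Implementing Quota Calibration in Practice}

\textbf{Estimated scores:} If bounded scores are fitted on a separate sample, both theorems apply conditionally on that sample. Regret in terms of the true value increases by at most twice the largest difference between the true and the score-based value of a policy. Fairness is unaffected.

\textbf{Materially relevant variables:} \citet{BLMM} also ask for fairness conditional on a legitimate variable $Z$. If $Z$ takes $K_Z$ values, run Algorithm~\ref{alg} within each stratum. The assignment is then exactly independent of $S$ given $Z$. Applying Theorem~\ref{thm:upper} within strata, followed by the Cauchy--Schwarz inequality, gives regret $\lesssim\sqrt{K_Z}\,r_N$ against the best conditionally fair trees specific to group and stratum.

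\textbf{Capacities:} Step 1 may be restricted to any nonempty closed set of admissible share vectors. The proofs are unchanged, with the benchmark restricted in the same way.

\textbf{Computation:} Problem \eqref{eq:plan} is a policy tree problem with capacity constraints, and solving it exactly can be expensive. Theorem~\ref{thm:fair} does not use optimality. It holds for any heuristic that divides the quotas feasibly without looking at the calibration units held by the node.

\section{The Cost of Exact Fairness}\label{sec:cost}

\subsection{A Matching Lower Bound}

Without a fairness constraint, Lemma~\ref{lem:vc} shows that empirical welfare maximization over $\T_L^K$ has regret $\lesssim\sqrt{K2^L\log(2G(M+1))/N}$. The next theorem shows that the larger rate $r_N$ is unavoidable under the constraint.

\begin{theorem}[Lower bound]\label{thm:lower}
There is a universal $c>0$ with the following property. For all $K\ge2$, $G\ge2$, $L\ge1$ and $M\ge1$, every exactly fair and stable learner with values in $\T_L^K$ satisfies
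\[
\liminf_{N\to\infty}\ r_N^{-1}\sup_P\Reg_P\ge c .
\]
\end{theorem}

The proof uses the following form of Fano's inequality, derived in the Appendix.

\begin{lemma}\label{lem:fano}
Let $\theta$ be uniform on $n\ge2$ values. If its mutual information with the data is at most $(\log n)/20$, then any estimator equals $\theta$ with probability at most $0.64$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
It suffices to consider a subsequence along which $\sup_P\Reg_P=O(N^{-1/2})$. Steps 1--4 produce the first term of \eqref{eq:rate} and Step 5 the second. In Steps 1--4, some units pin down every threshold. The remaining units make fairness depend on features that the learner cannot identify.

\emph{Step 1: Construction.} Let $r\ge2$ be the largest power of two not exceeding $m$. Put $J=2^L/r$ and
\[
\varepsilon^2=(K-1)J\log G/(5N),
\]
with $N$ so large that $\varepsilon<1$. Let $p_1=1/2$ and $p_s=1/\{2(K-1)\}$ for $s\ge2$. In every group, a unit is an \emph{anchor} or \emph{neutral}, each with probability $1/2$.

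An anchor has $A=(z,\dots,z)$ with $z$ uniform on $[0,2^L]$. Its score is one for treatment $\lfloor z\rfloor\bmod r$ and zero otherwise. A neutral unit has all scores equal to one. It draws a block $b$ uniformly from $\{0,\dots,J-1\}$ and signs $\xi\in\{-1,1\}^G$, and has
\[
A_j=br+\tfrac12+\tfrac r2\,\mathbf 1\{\xi_j=1\}.
\]
In group 1 all signs are equal, and they are positive with probability $(1+\varepsilon)/2$. In group $s\ge2$ and block $b$, the signs have probabilities $2^{-G}(1+\varepsilon\xi_{\theta_{sb}})$, where $\theta_{sb}\in\{1,\dots,G\}$ is unknown.

Take the complete tree with thresholds $1,\dots,2^L-1$ and labels $i\bmod r$, $i=0,\dots,2^L-1$, from left to right. Its top $\log_2J$ levels separate the blocks, whichever features they use. Within block $b$, let group $s\ge2$ split on feature $\theta_{sb}$ throughout. Then all anchors are treated correctly. In every group, neutral units receive treatment $r/2$ with probability $(1+\varepsilon)/2$ and treatment $0$ otherwise. This policy is fair, so $V^*=1$.

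Let $\Lambda_s$ be the fraction of anchors in group $s$ that the learned tree treats incorrectly. Then
\begin{equation}\label{eq:reg}
\Reg_P=\frac12\sum_sp_s\E\Lambda_s=\frac1{4(K-1)}\sum_{s\ge2}\E(\Lambda_1+\Lambda_s).
\end{equation}
From now on the $\theta_{sb}$ are independent and uniform, and expectations include them.

\emph{Step 2: Good trees are rigid.} Suppose $\Lambda_s<2^{-L}/4$, so that a total length below $1/4$ of the diagonal is treated incorrectly. Up to endpoints, the leaves meet the diagonal in intervals, in their left-to-right order. For each $i$, some leaf treats a part of $(i,i+1)$ of positive length correctly. No leaf does so for two indices $i<i'$. Otherwise $i'\ge i+2$, and the leaf would treat all of $(i+1,i+2)$ incorrectly.

There are at most $2^L$ leaves, so leaves and unit intervals are in bijection. The labels are therefore $i\bmod r$ in order. The thresholds $t_i$ satisfy $|t_i-i|<1/4$ and $\sum_i|t_i-i|=2^L\Lambda_s$. In particular, no neutral unit lies on a threshold, and a neutral unit on the diagonal receives the label of its unit interval.

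Define $\varphi(d)=\min\{d,r-d\}$ for $d<r$ and $\varphi(d)=0$ otherwise. Neighboring leaves differ in $\varphi$ by one. So the mean of $\varphi$ among anchors is within $\Lambda_s$ of its mean under correct treatment. Among the neutral units of group 1, the mean of $\varphi$ is $(1+\varepsilon)r/4$.

\emph{Step 3: The features cannot be identified.} Fix $s\ge2$. For any learned tree, let $f(b,\xi)\in[0,r/2]$ be $\varphi$ of the treatment given to a neutral unit, averaged over $U$. Let $\langle\cdot\rangle$ denote the uniform average over $(b,\xi)$. The mean of $\varphi$ among the neutral units of group $s$ is $\beta+\varepsilon g$, where
\[
\beta=\langle f\rangle,\qquad g=\bigl\langle(f-r/4)\,\xi_{\theta_{sb}}\bigr\rangle,\qquad|g|\le r/4 .
\]
Let $w_b$ be the posterior distribution of $\theta_{sb}$ given the data and the learner's randomness. The signs are orthonormal, so the posterior mean of $g$ is
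\[
\Bigl\langle(f-r/4)\sum_jw_{bj}\xi_j\Bigr\rangle\le\frac r{4J}\sum_b\|w_b\|_2 .
\]
An observation is a neutral unit of group $s$ and block $b$ with probability $1/\{4(K-1)J\}$. The Kullback--Leibler divergence of its signs from uniform signs is at most $\varepsilon^2$. The information about $\theta_{sb}$ in the data is thus at most $N\varepsilon^2/\{4(K-1)J\}=(\log G)/20$, even given the other parameters. A draw from $w_b$ equals $\theta_{sb}$ with probability $\E\|w_b\|_2^2$. Lemma~\ref{lem:fano} gives $\E\|w_b\|_2\le0.8$, and so
\begin{equation}\label{eq:g}
\E(r/4-g)\ge r/20 .
\end{equation}

\emph{Step 4: The shortfall is paid by anchors.} Let $Y=\sum_d\varphi(d)\{Q_1(d)-Q_s(d)\}$ and $\Lambda=\Lambda_1+\Lambda_s$. Exact fairness gives $\E Y=0$. Stability and $|Y|\le r\Delta/2$ give $\E Y^2=o(N^{-1/2})$. Put $\gamma=2^{-G-L}$ and let $\mathcal G$ be the event that $\Lambda<\gamma/4$ and $|Y|<\gamma/8$. By \eqref{eq:reg} and Markov's inequality, $\Pr(\mathcal G^c)=O(N^{-1/2})$. On $\mathcal G$, Step 2 applies to both trees and gives
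\[
\bigl|2Y-(r/4-\beta)-\varepsilon(r/4-g)\bigr|\le\Lambda .
\]
For large $N$ this implies $|r/4-\beta|<\gamma$. On $\mathcal G$, the function $f$ is integer-valued, so both $\beta$ and $r/4$ are multiples of $\gamma$. Hence $\beta=r/4$ on $\mathcal G$. By the Cauchy--Schwarz inequality, $\E|Y|\mathbf 1_{\mathcal G^c}=o(N^{-1/2})$. Consequently
\[
0=2\E Y\ge\varepsilon\,\E(r/4-g)-\E\Lambda-o(N^{-1/2}).
\]
Combining this with \eqref{eq:reg} and \eqref{eq:g}, and using $r>m/2$ and $K-1\ge K/2$, gives for large $N$
\[
\sup_P\Reg_P\ge\frac{\varepsilon r}{80}-o(N^{-1/2})\ge\frac1{360}\sqrt{\frac{Km2^L\log G}N}.
\]

\emph{Step 5: The choice of labels.} Let $S$ be independent of $(A,\Gamma)$, and let $A_1$ be uniform on $2^L$ points. At point $i$, let the scores be independent Bernoulli variables with mean $1/2+\varepsilon'\mathbf 1\{d=\vartheta_i\}$. The $\vartheta_i$ are independent and uniform on $\D$. Assigning $\vartheta_i$ at point $i$ is a fair tree policy. The information about $\vartheta_i$ is at most $4\varepsilon'^2N2^{-L}$. With $\varepsilon'^2=2^L\log(M+1)/(80N)$ and $N$ large, Lemma~\ref{lem:fano} bounds the worst-case regret below by $0.36\,\varepsilon'$. Since $2^L\ge m$ and $\log(2G)\le2\log G$, the two lower bounds together prove the theorem.
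\end{proof}

In Steps 1--4 the scores are a known function of the features. The cost thus arises entirely from not knowing how the features are distributed.

\subsection{The Disparity of the Realized Policy}

The order $N^{-1/2}$ of the realized disparity in Theorem~\ref{thm:fair} cannot be improved, even for one binary feature.

\begin{proposition}\label{prop:disp}
Let $K=2$ and $M=G=1$. If a learner has regret at most $1/16$ for every $P$, then $\Pr\bigl(\Delta\ge1/(16\sqrt N)\bigr)\ge1/8$ for some $P$ with $p_1=p_2$.
\end{proposition}

\begin{proof}
Let $A\in\{0,1\}$ and $\Gamma_d=\mathbf 1\{d=A\}$. Under $P^0$, $A$ is uniform in both groups, so $V^*=1$. Under $P^1$, the probability of $A=1$ in group 2 is raised by $\varepsilon=1/(4\sqrt N)$. Let $x_a$ be the learned probability of treatment 1 in group 2 at $A=a$. The regret under $P^0$ is at least $\E(1-x_1+x_0)/4$. Hence $x_1-x_0\ge1/2$ with $P^0$-probability at least $1/2$. On this event the shares of group 2 under the two laws differ by at least $\varepsilon/2$, while those of group 1 agree. So the disparity is at least $\varepsilon/4$ under one of the laws. By Pinsker's inequality, the two sample distributions are within $\varepsilon\sqrt N=1/4$ in total variation. The two probabilities of $\Delta\ge\varepsilon/4$ thus sum to at least $1/4$.
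\end{proof}

\subsection{Lotteries in the Leaves}

The extra cost vanishes if a leaf may assign treatments at random. The learner below follows the two-step pattern of fitting and then correcting used by \citet{Wood}. Its correction is made exact by the exchangeability argument of conformal prediction \citep{Vovk}.

\begin{proposition}\label{prop:lot}
There is an exactly fair and stable learner of depth-$L$ trees with lotteries in the leaves whose regret against $V^*$ is $\lesssim\sqrt{K2^L\log(2G(M+1))/N}$.
\end{proposition}

\begin{proof}
Let $\Phi_s(T,q)=P_s[\Gamma_T]-\TV(P_s(T=\cdot),q)$, and let $\hat\Phi_s$ be its version under $\hat P_s$. Choose $T_s\in\T_L$ and a probability vector $\hat q$ to maximize $\sum_s\hat p_s\hat\Phi_s(T_s,q)$. At an optimal fair policy, $\sum_sp_s\Phi_s=V^*$. By Lemma~\ref{lem:vc} and \eqref{eq:binom}, $V^*-\E\sum_sp_s\Phi_s(T_s,\hat q)$ is therefore at most of the stated order.

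Fix $s$ and put $n=n_s$ and $k=(n+1)\hat q$. Let $z_d$ count the calibration units that $T_s$ labels $d$. For a new unit labeled $d$, let $z^+$ be $z$ with this unit added. Keep $d$ with probability $\min\{1,k_d/z_d^+\}$. Otherwise draw $d'$ with probability proportional to $(k_{d'}-z^+_{d'})_+$. This lottery depends on the new unit only through its leaf.

By exchangeability, given $z^+$, the new unit is labeled $d$ with probability $z_d^+/(n+1)$. It thus receives $d$ with probability $\{\min(z_d^+,k_d)+(k_d-z_d^+)_+\}/(n+1)=\hat q_d$, which proves exact fairness. Its label is changed with probability
\[
\E\TV\bigl(z^+/(n+1),\hat q\bigr)\le\TV(P_s(T_s=\cdot),\hat q)+\sqrt{2^L/(n+1)} .
\]
The expected value in group $s$ is hence at least $\Phi_s(T_s,\hat q)-\sqrt{2^L/(n+1)}$, and the regret bound follows from \eqref{eq:binom}.

For stability, apply the lotteries to the masses $z_d+1$, and let $o_d=(z_d+1-k_d)_+$. Treatment $d'$ keeps the mass $\min\{z_{d'}+1,k_{d'}\}$. If $k_{d'}>z_{d'}+1$, it also receives at least $o_d(k_{d'}-z_{d'})/|o|$ from each $d$, because the normalizing constant of each lottery equals $|(z^+-k)_+|\le|o|$. Every treatment thus ends with at least its entry of $k$, and the total excess is $M$. Lotteries do not increase $\ell_1$-distances, so the final shares satisfy
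\[
\|Q_s-\hat q\|_1\le\sum_d\Bigl|P_s(T_s=d)-\frac{z_d+1}{n+1}\Bigr|+\frac M{n+1}.
\]
The right side has mean square $O(1/(n+1))$.
\end{proof}

Drawing each lottery once, at training time, gives ordinary trees with the same expected shares and the same regret. For large $M=2^L-1$ this regret is below the bound of Theorem~\ref{thm:lower}. The stability condition can therefore not be dropped from that theorem.

\section{Conclusion}\label{sec:concl}

Exact action fairness is compatible with interpretable trees for any number of features. Passing treatment quotas down the tree and cutting at order statistics makes the law of the treatment shares, given the quotas, free of the data distribution. Replanning at each node keeps the value close to that of the best fair trees. With at least two features, the resulting rate $r_N$ is minimax among exactly fair and stable learners in the sample size, the depth, and the numbers of groups, features and treatments.

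Some questions remain. The lower bound is asymptotic in $N$, and it does not settle the dependence on $M$ for a single feature. As in \citet{BLMM}, the sensitive attribute must be available when treatments are assigned. Finally, the results are theoretical. Fast planning algorithms and their performance on administrative data are left for future work.

\appendix
\section{Technical Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:vc}]
The proof counts partitions, in the spirit of \citet{Leb}. Pad all trees to depth $h$ and consider $x2^h$ points with $x\ge1$. A node containing $\nu$ of them can split them in at most $G(\nu+1)$ ways. By the inequality of arithmetic and geometric means, level $i$ offers at most $(2Gx2^{h-i})^{2^i}$ choices. Since $\sum_{i<h}2^i(h-i)\le2^{h+1}$, the trees induce at most $(8G|\mathcal E|x)^{2^h}$ labelings of the points.

The labeling determines the values of $\Gamma_T$ at the points. If the subgraphs of the functions $\Gamma_T$ shatter $x2^h$ points, then $2^x\le8G|\mathcal E|x$, and so $x\lesssim\log(2G|\mathcal E|)$. The VC-subgraph dimension is thus $\lesssim2^h\log(2G|\mathcal E|)$. For a class of $[0,1]$-valued functions of VC-subgraph dimension at most $v\ge1$, the expected supremum of $|P_n-P_s|$ is $\lesssim\sqrt{v/n}$ \citep[Theorems 2.6.7 and 2.14.1]{VW}. Integrating out $U$ does not increase this expectation, by Jensen's inequality.

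Finally, $\delta_h$ is twice the supremum of $|P_n-P_s|$ over unions of leaf cells. This is the special case of two labels with constant scores $0$ and $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fano}]
Let $\hat\theta$ be correct with probability $p$, and let $I$ be the mutual information. Under the product of the marginal laws, $\hat\theta=\theta$ has probability $1/n$. The Donsker--Varadhan inequality for the function $(\log n)\mathbf 1\{\hat\theta=\theta\}$, together with data processing, gives $p\log n\le I+\log(2-1/n)$. The ratio $\log(2-1/n)/\log n$ is below $0.59$ for $n=2$ and at most $1/2$ for $n\ge3$. Hence $p\le0.05+0.59=0.64$.
\end{proof}

\end{document}
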